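\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\P}[1]{\mathbb{P}\left[#1\right]}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp forms of the period two property]{Sharp forms of the period two
property for majority dynamics on unimodular and nearly unimodular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Benjamini, Chan, O'Donnell, Tamuz and Tan proved that majority dynamics on a
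unimodular transitive graph of degree $d$, started from invariant opinions,
departs from period two at most $2d$ times per vertex in expectation.

We show that the best possible bound is $\lfloor d/2\rfloor$, and that the
mass transport principle is needed only up to a factor $\kappa$. With
$m=\lceil d/2\rceil$, the almost sure period two property is guaranteed if
and only if $\kappa<m/(m-1)$. For odd $d$ our bound is attained at every
$\kappa$ in this range.

For i.i.d.\ opinions of any bias, the degree can be replaced by the norm of
the adjacency operator, which gives $O(\sqrt d)$ on the regular tree. For
weighted networks we remove the ellipticity assumption and show that the
remaining first moment assumption is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a connected, locally finite simple graph, and write $i\sim j$
for adjacency. Let $\partial(i)$ consist of the neighbors of $i$, together
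with $i$ itself when $\deg(i)$ is even. Starting from opinions
$X_i(0)\in\{-1,+1\}$, {\em majority dynamics} is the process
\[
  X_i(t+1)=\sgn\sum_{j\in\partial(i)}X_j(t).
\]
Thus a vertex whose neighbors are evenly split keeps its opinion. We study
\[
  F_i=\#\{t\ge0 : X_i(t+2)\ne X_i(t)\},
\]
which is finite exactly when the opinion of $i$ eventually has period at most
two.

Goles and Olivos~\cite{GO} proved that $F_i<\infty$ on finite graphs.
Moran~\cite{Moran} and Ginosar and Holzman~\cite{GH} treated infinite graphs
of slow growth, and Tamuz and Tessler~\cite{TT} bounded $F_i$ in terms of the
growth. These results do not apply to the $d$-regular tree $\T_d$ with
$d\ge3$, where some initial opinions never settle. Benjamini, Chan, O'Donnell,
Tamuz and Tan~\cite{BCOTT} replaced the growth assumption by a symmetry
assumption.

\begin{theorem}[Benjamini, Chan, O'Donnell, Tamuz and Tan]
\label{thm:old}
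If $G$ is a unimodular transitive graph of degree $d$ and the law of $X(0)$ is
$\aut(G)$-invariant, then $\E{F_i}\le 2d$.
\end{theorem}

The results of~\cite{BCOTT} on Erd\H{o}s--R\'enyi graphs have since been
extended considerably; see Goel and Sah~\cite{GS} and the references there.
Our subject is Theorem~\ref{thm:old}. We weaken its hypothesis and sharpen its
conclusion, and we show that neither can be pushed further.

A {\em network} $N$ is a graph together with initial opinions. Following
Aldous and Lyons~\cite{AL}, we consider a random network $N$ with a root $I$,
up to isomorphism. For $\kappa\ge1$, we call it {\em $\kappa$-unimodular} if
\begin{equation}\label{eq:kappa}
  \mathbb{E}\sum_{j\sim I}f(N,I,j)\le\kappa\,\mathbb{E}\sum_{j\sim I}f(N,j,I)
\end{equation}
for every nonnegative Borel function $f$ on isomorphism classes of networks
with a distinguished directed edge. For $\kappa=1$ this is the mass transport
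principle, which defines unimodular random networks and holds in the setting
of Theorem~\ref{thm:old}.

Larger values of $\kappa$ allow opinions that are not invariant. For example,
\eqref{eq:kappa} holds on a Cayley graph whenever translation by a generator
multiplies the probability of each event by at most $\kappa$. It also holds
for a fixed graph with fixed opinions, when $\P{I=i}$ is proportional to
$\kappa^{-\dist(o,i)}$ for some vertex $o$, provided that these numbers are
summable. So it covers both the symmetric setting and the slow growth setting.

\begin{maintheorem}[The period two property for nearly unimodular networks]
\label{thm:main}
Let $d\ge1$, $m=\lceil d/2\rceil$, and let $\kappa\ge1$ satisfy
$(m-1)\kappa<m$. In every $\kappa$-unimodular random network with degrees at
most $d$,
\begin{equation}\label{eq:main}
  \E{F_I}\le\frac{\kappa\lfloor d/2\rfloor}{m-(m-1)\kappa}.
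\end{equation}
In particular $F_I$ is almost surely finite, and under the hypotheses of
Theorem~\ref{thm:old} we have $\E{F_i}\le\lfloor d/2\rfloor$.
\end{maintheorem}

The extremal examples can all be found on the regular tree.

\begin{maintheorem}[Sharpness]
\label{thm:sharp}
Let $d\ge3$ and $m=\lceil d/2\rceil$. There are random initial opinions on
$\T_d$ with each of the following properties.
\begin{enumerate}
\item[(a)] For any given $1\le\kappa<m/(m-1)$, the network is
$\kappa$-unimodular and
\[
  \E{F_I}=\frac{\kappa(m-1)}{m-(m-1)\kappa}.
\]
When $\kappa=1$ the opinions are $\aut(\T_d)$-invariant.
\item[(b)] For $\kappa=m/(m-1)$, the network is $\kappa$-unimodular and
$X_i(t+2)\ne X_i(t)$ for all $i$ and $t$.
\item[(c)] For even $d$ and any given $\eps>0$, the opinions are
$\aut(\T_d)$-invariant and $\E{F_I}\ge d/2-\eps$.
\end{enumerate}
\end{maintheorem}

Hence, for every $d\ge3$, the range of $\kappa$ in Theorem~\ref{thm:main} is
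optimal, and $\lfloor d/2\rfloor$ is the optimal constant in
Theorem~\ref{thm:old}. For odd $d$, equality in~\eqref{eq:main} is attained
throughout the range.

The case that motivates Theorem~\ref{thm:old} is that of independent opinions
on a tree, studied by Kanoria and Montanari~\cite{KM}. Here even the order of
the bound can be improved. A {\em factor of i.i.d.}\ is a process obtained
from i.i.d.\ vertex labels by a measurable $\aut(G)$-equivariant map.

\begin{maintheorem}[A spectral bound for independent opinions]
\label{thm:iid}
Let $G$ be a unimodular transitive graph, and let $\lambda$ be the norm of its
adjacency operator on $\ell^2(V)$. If $X(0)$ is i.i.d.\ with any bias, or more
generally a factor of i.i.d., then
\[
  \E{F_i}\le2\lambda+4.
\]
If in addition $X(0)$ and $-X(0)$ have the same law, then
$\E{F_i}\le(\lambda+1)/2$.
\end{maintheorem}

On $\T_d$ we have $\lambda=2\sqrt{d-1}$. Uniform i.i.d.\ opinions therefore
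give $\E{F_i}\le\sqrt{d-1}+1/2$, while general invariant opinions on the same
graph can give order $d$.

Theorem~\ref{thm:old} is deduced in~\cite{BCOTT} from a statement about {\em
weighted} majority dynamics,
\[
  X_i(t+1)=\sgn\sum_{j\in\partial(i)}w(i,j)X_j(t).
\]
Here the weights $w(i,j)=w(j,i)\ge0$ are part of the network, $\partial(i)$
may or may not contain $i$, and it is assumed that ties never occur. That
statement has two hypotheses: the total weight at the root has finite mean,
and the weighted sums are bounded away from zero by a deterministic constant.
The second can be dropped, and the first cannot be weakened to any smaller
moment.

\begin{maintheorem}[The optimal moment condition]
\label{thm:moment}
\leavevmode
\begin{enumerate}
\item[(a)] In a unimodular weighted network with
$\mathbb{E}\sum_{j\in\partial(I)}w(I,j)<\infty$, almost surely $F_I<\infty$.
\item[(b)] Let $\psi\colon[1,\infty)\to[0,\infty)$ satisfy $\psi(x)/x\to0$ as
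$x\to\infty$. There is an unweighted unimodular random graph with
$\E{\psi(\deg I)}<\infty$ on which uniform i.i.d.\ opinions give $F_I=\infty$
almost surely.
\end{enumerate}
\end{maintheorem}

The upper bounds rest on the energy of Goles and Olivos, averaged by mass
transport as in~\cite{BCOTT}. The idea of tilting this energy by edge weights
too close to one another to affect any majority comes from the work on slow
growth~\cite{Moran,GH,TT}. Growth thresholds of the type $m/(m-1)$, and trees
in which each layer copies the previous one, also belong to that line of work,
and we claim no novelty for the deterministic consequences of
Theorem~\ref{thm:main}. On finite graphs, the bound
$\sum_i\lfloor\deg(i)/2\rfloor$ on the initial energy appears in Kaaser,
Mallmann-Trenn and Natale~\cite[Lemma 3.3]{KMN}, who use it to bound the
convergence time. The proof of Theorem~\ref{thm:iid} combines the energy with
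a spectral estimate of the kind used by Lyons and Nazarov~\cite{LN} and with
the contraction argument of Mossel, Neeman and Tamuz~\cite{MNT}.

We leave two points unsettled. When $d$ is even and $\kappa>1$, the bounds in
Theorems~\ref{thm:main} and~\ref{thm:sharp}(a) differ by the factor $1-2/d$.
Also, we have no lower bound to match Theorem~\ref{thm:iid}.

\begin{question}
For uniform i.i.d.\ opinions on $\T_d$, what is the order of $\E{F_i}$ as
$d\to\infty$?
\end{question}

\section{The almost sure period two property}

Let $c(i,j)\ge0$, for $j\in\partial(i)$, be a Borel function of the
isomorphism class of $(N,i,j)$. We call $c$ {\em balanced} if
$\mathbb{E}\sum_{j\in\partial(I)}c(I,j)<\infty$ and
\begin{equation}\label{eq:balanced}
  \mathbb{E}\sum_{j\in\partial(I)}c(I,j)f(N,I,j)
  =\mathbb{E}\sum_{j\in\partial(I)}c(I,j)f(N,j,I)
\end{equation}
for all bounded Borel $f$. A term with $j=I$ is the same on both sides, so
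\eqref{eq:balanced} puts no restriction on $c(I,I)$. Define the energy
\[
  L_t=\mathbb{E}\sum_{j\in\partial(I)}c(I,j)\one\{X_I(t+1)\ne X_j(t)\}.
\]

\begin{lemma}\label{lem:energy}
If $c$ is balanced, then for weighted or unweighted majority dynamics
\[
  L_t-L_{t+1}=\mathbb{E}\Bigl[\one\{X_I(t+2)\ne X_I(t)\}\;
  X_I(t+2)\sum_{j\in\partial(I)}c(I,j)X_j(t+1)\Bigr].
\]
\end{lemma}

\begin{proof}
The opinions at all times are functions of the network, so
\eqref{eq:balanced} gives
\[
  L_t=\mathbb{E}\sum_{j\in\partial(I)}c(I,j)\one\{X_I(t)\ne X_j(t+1)\}.
\]
Subtract $L_{t+1}$ term by term. The difference
\[
  \one\{X_I(t)\ne X_j(t+1)\}-\one\{X_I(t+2)\ne X_j(t+1)\}
\]
vanishes if $X_I(t+2)=X_I(t)$, and equals $X_I(t+2)X_j(t+1)$ otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Define a finite measure on networks with a directed edge by
\[
  \mu(B)=\mathbb{E}\sum_{j\sim I}\one\{(N,I,j)\in B\},
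\]
and let $\mu'$ be its image under reversal of the edge. The largest measure
$\nu$ that lies below both $\mu$ and $\mu'$ is invariant under reversal. By
\eqref{eq:kappa} we have $\mu\le\kappa\mu'$, and so
$\kappa^{-1}\mu\le\nu\le\mu$. For $i\sim j$, let $c(i,j)$ be a version of
$d\nu/d\mu$ with values in $[1/\kappa,1]$. Then \eqref{eq:balanced} holds,
because $\nu$ is invariant under reversal.

It remains to choose $c(i,i)$ at vertices of even degree. An isolated vertex
never changes its opinion, and we give it $c(i,i)=1$. If $\deg(i)=2r>0$, list
the weights $c(i,j)$, $j\sim i$, as $c_1\le\dots\le c_{2r}$, and set
$c(i,i)=c_{r+1}$.

Let $\delta=m/\kappa-(m-1)$, which is positive. We claim that at every
non-isolated vertex $i$, any majority of $\partial(i)$ outweighs its
complement by at least $\delta$. Put $r=\lceil\deg(i)/2\rceil\le m$. If
$\deg(i)=2r-1$, the excess is at least $r/\kappa-(r-1)$. If $\deg(i)=2r$, the
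excess is smallest when the majority consists of the $r+1$ lightest elements
of $\partial(i)$. In that case it is
\[
  (c_1+\dots+c_r+c_{r+1})-(c_{r+1}+c_{r+2}+\dots+c_{2r})\ge r/\kappa-(r-1).
\]
The claim follows, since $r/\kappa-(r-1)$ is non-increasing in $r$.

Now $X_I(t+2)$ is the majority opinion in $\partial(I)$ at time $t+1$, so
Lemma~\ref{lem:energy} yields
\begin{equation}\label{eq:drop}
  L_t-L_{t+1}\ge\delta\,\P{X_I(t+2)\ne X_I(t)}.
\end{equation}
At most $\lfloor\deg(I)/2\rfloor$ elements of $\partial(I)$ hold the minority
opinion at time $0$, and each has weight at most one. Thus
$L_0\le\lfloor d/2\rfloor$. Summing \eqref{eq:drop} over $t$ and using
$L_t\ge0$, we obtain $\E{F_I}\le\lfloor d/2\rfloor/\delta$, which is
\eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:moment}(a)}

By unimodularity, $c=w$ is balanced. Let $\gamma_I$ be the smallest nonzero
value of $|\sum_{j\in\partial(I)}w(I,j)x_j|$ over
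$x\in\{-1,+1\}^{\partial(I)}$. This is positive because $\partial(I)$ is
finite. Since ties do not occur, Lemma~\ref{lem:energy} gives
\[
  L_t-L_{t+1}\ge\E{\gamma_I\one\{X_I(t+2)\ne X_I(t)\}}.
\]
Hence $\E{\gamma_IF_I}\le L_0<\infty$, and $F_I$ is almost surely finite. \qed

\subsection{Proof of Theorem~\ref{thm:moment}(b): a unimodular graph without
the almost sure period two property}

We make a unimodular version of the layered example in~\cite{BCOTT}. Choose
odd integers $b_0=1,b_1,b_2,\dots$ such that $b_n$ divides $b_{n+1}$,
$b_{n+1}\ge3^{n+1}b_n$, and $\psi(x)\le2^{-n}x$ for all $x\ge b_{n+1}$.

Take the one-ended tree with levels $0,1,2,\dots$ in which each node of level
$n$ has one parent, at level $n+1$, and each node of level $n+1$ has
$b_{n+2}/b_n-1$ children. Replace each node of level $n$ by a {\em block} of
$b_n$ vertices, and each edge by a complete bipartite graph. A vertex of level
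$n$ has $b_{n+1}$ neighbors above it. It has $b_{n+1}-b_{n-1}$ neighbors below
it if $n\ge1$, and none if $n=0$. Its degree is therefore odd and lies in
$[b_{n+1},2b_{n+1})$.

Define $p_n$ by $p_0=1$ and
\begin{equation}\label{eq:levels}
  p_nb_{n+1}=p_{n+1}(b_{n+2}-b_n).
\end{equation}
The numbers $p_nb_{n+1}$ are bounded, since $\prod_n(1-b_n/b_{n+2})>0$. In
particular $\sum_np_n<\infty$, and we place the root at level $n$ with
probability proportional to $p_n$. Automorphisms act transitively on each
level, and on the edges between any two consecutive levels. So
\eqref{eq:levels} is the mass transport principle for this graph, with or
without i.i.d.\ opinions. Moreover $\E{\psi(\deg I)}$ is at most a constant
times $\sum_n2^{-n}p_nb_{n+1}$, which is finite.

Vertices in the same block have the same neighbors, so from time $1$ onward
each block has a single opinion. From then on each block copies its parent,
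which contains most of its neighbors. Hence $X_I(t+1)=\eta_t$, where $\eta_t$
is the opinion at time $1$ of the $t$-th ancestor of the block of $I$. The
variables $\eta_0,\eta_4,\eta_8,\dots$ depend on disjoint sets of initial
opinions, and are therefore independent and uniform. Almost surely
$\eta_{4j}\ne\eta_{4j+4}$ for infinitely many $j$, and so $F_I=\infty$. \qed

\section{Extremal opinions on $\T_d$}

Our examples assign to each vertex a {\em type} from a countable set. They are
specified by nonnegative integers $M(a,a')$ with $\sum_{a'}M(a,a')=d$ for
every type $a$, and by a positive probability vector $\pi$ such that
\begin{equation}\label{eq:types}
  \pi(a)M(a,a')\le\kappa\,\pi(a')M(a',a)\qquad\text{for all }a,a'.
\end{equation}
Draw the type of the root from $\pi$. Working outward from the root, assign
types to the children of each vertex uniformly at random, subject to the rule
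that a vertex of type $a$ has exactly $M(a,a')$ neighbors of type $a'$. This
is possible because \eqref{eq:types} implies that $M(a,a')>0$ if and only if
$M(a',a)>0$.

\begin{lemma}\label{lem:types}
Let the initial opinion of a vertex be a function of its type. Then its
opinion at every time is a function of its type, and the network is
$\kappa$-unimodular. If $\kappa=1$, the opinions are $\aut(\T_d)$-invariant.
\end{lemma}

\begin{proof}
The first assertion follows by induction on time. The tree with its types and
a directed edge is determined, up to isomorphism, by the types $a,a'$ of the
two endpoints. The two expectations in \eqref{eq:kappa} are thus
$\sum\pi(a)M(a,a')f(a,a')$ and $\sum\pi(a')M(a',a)f(a,a')$, and
\eqref{eq:types} compares them term by term.

Let $K$ be a finite connected set containing the root, and put
$Q(a)=d!/\prod_{a'}M(a,a')!$. An admissible assignment $(a_v)$ of types to $K$
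and its neighbors has probability
\[
  \prod_{v\in K}\frac{\pi(a_v)}{Q(a_v)}\;
  \prod_{\{u,v\}\subseteq K,\ u\text{ parent of }v}
  \frac{d}{\pi(a_v)M(a_v,a_u)}.
\]
When $\kappa=1$, each factor of the second product is symmetric in $u$ and
$v$. The expression then does not depend on which vertex of $K$ is the root,
which proves invariance.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(a) and (b)}

Let $\xi_0,\xi_1,\xi_2,\xi_3,\dots$ be the sequence $+1,-1,-1,+1,\dots$ of
period four. Then $\xi_{h+2}=-\xi_h$ and $\xi_1\ne\xi_0$.

First let $d=2m-1$. The types are $h=0,1,2,\dots$. A vertex of type $h$ has
$m$ neighbors of type $\max\{h-1,0\}$ and $m-1$ neighbors of type $h+1$. With
$q=\kappa(m-1)/m<1$ and $\pi(h)=(1-q)q^h$ we have
\[
  \pi(h+1)\,m=\kappa\,\pi(h)\,(m-1),
\]
so \eqref{eq:types} holds.

Give type $h$ the initial opinion $\xi_h$. The $m$ neighbors of type
$\max\{h-1,0\}$ form a majority, so at time $t$ type $h$ has the opinion
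$\xi_{\max\{h-t,0\}}$. This differs from its opinion at time $t+2$ exactly
when $t<h$. Therefore $F_I$ equals the type of the root, and
\[
  \E{F_I}=\frac q{1-q}=\frac{\kappa(m-1)}{m-(m-1)\kappa}.
\]

For (b), take the types $h\in\Z/4\Z$ with $\pi$ uniform. A vertex of type $h$
has $m$ neighbors of type $h-1$ and $m-1$ of type $h+1$, so \eqref{eq:types}
holds with $\kappa=m/(m-1)$. Starting from $\xi_h$, its opinion at time $t$ is
$\xi_{h-t}$, which is reversed every two steps.

When $d=2m$, modify both examples as follows. The types are $(h,\pm1)$, with
the two signs equally likely. Each vertex has the $2m-1$ neighbors described
above, all with its own sign, and one more neighbor with the same $h$ and the
opposite sign. Its initial opinion is $\xi_h$ times its sign. By induction,
the extra neighbor always cancels the vertex's own vote, so the opinions are
those computed above, multiplied by the sign. \qed

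\subsection{Proof of Theorem~\ref{thm:sharp}(c)}

Let $d=2k$. The preceding example gives only $\E{F_I}=k-1$ at $\kappa=1$,
because vertices of opposite signs never come to agree. To reach $k$ we use a
train of waves which ends in unanimity.

We construct a finite $2k$-regular multigraph $H$ with initial opinions. Its
vertices then serve as types, with $M$ the edge multiplicity and $\pi$
uniform. By Lemma~\ref{lem:types}, it suffices to show that the average of
$F_v$ over the vertices of $H$ is close to $k$.

\subsubsection*{The multigraph}
Let $L$ be a large even integer. For $n\in\Z/L\Z$, let $|n|$ be the distance
from $n$ to $0$. The vertices of $H$ are the triples
\[
  v=(n,b,s)\in\Z/L\Z\times\{0,1\}\times\{-1,+1\}^{k-1},
\]
and we call $n$ the {\em layer} of $v$. Write $s^{(i)}$ for $s$ with its
$i$-th coordinate reversed. There are three kinds of edges.
\begin{itemize}
\item For every $1\le i\le k-1$ with $i\equiv n+b\pmod2$, join $(n,b,s)$ to
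$(n+1,b,s)$ and to $(n+1,b,s^{(i)})$.
\item If $n+b$ is even, add one more edge from $(n,b,s)$ to $(n+1,b,s)$.
\item Join $(n,0,s)$ to $(n,1,s)$. We call this edge a {\em rung}.
\end{itemize}
Every edge changes the parity of $n+b$. Apart from its rung, each vertex has
an {\em even side}, which carries the pairs of edges with even $i$ and the
extra edge, and an {\em odd side}, which carries the pairs with odd $i$. These
lead to the two adjacent layers. One side has $k$ edges and the other has
$k-1$, so the degree is $2k$.

For $0\le J\le k-1$, let $x_J(s)=\prod_{i>J}s_i$, so that $x_{k-1}=1$. The sum
$x_J(s)+x_J(s^{(i)})$ equals $2x_J(s)$ if $i\le J$ and vanishes if $i>J$.
Summing $x_J$ over the neighbors on one side of $(n,b,s)$ therefore gives
\begin{equation}\label{eq:side}
  \begin{cases}
    (J+1)\,x_J(s)&\text{if the side has the same parity as }J,\\
    J\,x_J(s)&\text{otherwise.}
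  \end{cases}
\end{equation}
Suppose that $x_J$ is summed over one side, and $x_J$ or $x_{J-1}$ over the
other. Then {\em the total has the sign of $x_J(s)$.} Indeed, in the first
case the total is $(2J+1)x_J(s)$. In the second case the two coefficients in
\eqref{eq:side} are either $J+1$ and $J$, or $J$ and $J-1$, and the larger one
multiplies $x_J(s)$.

\subsubsection*{The solution}
Let $J(n,t)$ be the integer in $[0,k-1]$ nearest to
\[
  k+1+\left\lfloor\frac{t-|n|}2\right\rfloor .
\]
Note that $J(n,t)=k-1$ whenever $|n|\le t+4$.

Let $S_0$ be the set of vertices with $|n|\le1$, and let $S_{t+1}$ be the set
of vertices with at least $k$ edges into $S_t$. Then
$S_t\subseteq\{|n|\le t+1\}$. Each vertex of $S_0$ has its rung and at least
one whole side in $S_0$. Hence $S_0\subseteq S_1$, and by induction the sets
$S_t$ increase.

These sets eventually cover $H$. To see this, suppose that a layer is
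contained in $S_t$, and consider a rung in an adjacent layer. One of its
endpoints has $k$ edges into the first layer, and so lies in $S_{t+1}$. The
other has $k-1$ such edges as well as the rung, and so lies in $S_{t+2}$.

We claim that
\begin{equation}\label{eq:wave}
  X_{(n,b,s)}(t)=
  \begin{cases}
    +1&\text{if }(n,b,s)\in S_t,\\
    (-1)^{t+n+b}\,x_{J(n,t)}(s)&\text{otherwise}
  \end{cases}
\end{equation}
obeys majority dynamics. Fix $v=(n,b,s)$ and $t$, and put
$\sigma=(-1)^{t+1+n+b}$. At time $t$, the power of $-1$ in \eqref{eq:wave} is
$\sigma$ for each neighbor of $v$ and $-\sigma$ for $v$ itself.

Suppose that $|n|\ge t+3$. Then neither $v$ nor any neighbor of $v$ lies in
$S_t$, and $v\notin S_{t+1}$. The neighbor across the rung cancels the vote of
$v$. In one adjacent layer, the value of $J$ at time $t$ is $J(n,t+1)$, and in
the other it is the same or one less. By the observation following
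\eqref{eq:side}, the majority is $\sigma x_{J(n,t+1)}(s)$, as required.

Suppose instead that $|n|\le t+2$. Then all the relevant values of $J$ equal
$k-1$. If $\sigma=+1$, all neighbors of $v$ hold $+1$ at time $t$, and both
lines of \eqref{eq:wave} give $+1$ at time $t+1$. If $\sigma=-1$, then $v$
holds $+1$ at time $t$, and a neighbor holds $+1$ exactly when it lies in
$S_t$. The majority is thus $+1$ if $v\in S_{t+1}$ and $-1$ otherwise. This
proves the claim.

\subsubsection*{The count}
Let $|n|\ge2k+3$, so that $J(n,0)=J(n,1)=0$ and $v\notin S_1$. Follow $v$
along the times of one parity, on which $\rho=(-1)^{t+n+b}$ is constant. Along
these times $J(n,t)$ increases in steps of at most one. It reaches $k-1$ by
time $|n|-3$, whereas $v\notin S_t$ for $t<|n|-1$. So, up to repetitions, the
opinion of $v$ runs through
\[
  \rho x_0(s),\ \rho x_1(s),\ \dots,\ \rho x_{k-1}(s)=\rho,\ +1 .
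\]
It changes once for each $i$ with $s_i=-1$, and once more if $\rho=-1$. The
two parities have opposite values of $\rho$, and hence
\[
  F_v=2\,\#\{i:s_i=-1\}+1 .
\]
The average of this over $s$ is $k$. Only $4k+5$ layers were excluded, so the
average of $F_v$ over $H$ is at least $k(1-(4k+5)/L)$. Taking $L$ large
completes the proof. \qed

\section{Majority dynamics from independent opinions}

In this section $G$ is a unimodular transitive graph of degree $d$, and $o$ is
a fixed vertex. We use the mass transport principle in its general
form~\cite[Chapter 8]{LP}: if $\Phi\colon V\times V\to[0,\infty]$ is invariant
under the diagonal action of $\aut(G)$, then
$\sum_u\Phi(o,u)=\sum_u\Phi(u,o)$.

The following estimate is standard for Cayley graphs; see~\cite{LN}. We prove
it in the generality that we need.

\begin{lemma}\label{lem:spectral}
If $(Z_v)$ is a real valued factor of i.i.d.\ with mean zero and finite
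variance, then
\[
  \mathbb{E}\Bigl[\Bigl(\sum_{j\sim o}Z_j\Bigr)^2\Bigr]\le\lambda^2\,\E{Z_o^2}.
\]
\end{lemma}

\begin{proof}
Let $Z_v=\sum_SZ_{v,S}$ be the orthogonal (Hoeffding) decomposition of $Z_v$
with respect to the i.i.d.\ labels. Here $S$ runs over the finite subsets of
$V$, and the empty set does not contribute because the mean is zero.

Let $g(v,S)\ge0$ be any function invariant under the diagonal action of
$\aut(G)$. Mass transport with $\Phi(v,u)=\sum_{S\ni u}g(v,S)/|S|$ gives
\begin{equation}\label{eq:sets}
  \sum_{S\ne\emptyset}g(o,S)=\sum_{S\ni o}\frac1{|S|}\sum_vg(v,S).
\end{equation}
We apply this to $g_1(v,S)=\|Z_{v,S}\|_2^2$ and to
$g_2(v,S)=\|\sum_{j\sim v}Z_{j,S}\|_2^2$. The left hand sides of
\eqref{eq:sets} are then $\E{Z_o^2}$ and
$\mathbb{E}[(\sum_{j\sim o}Z_j)^2]$, respectively. The adjacency operator has
the same norm on Hilbert space valued functions as on scalar ones, so
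$\sum_vg_2(v,S)\le\lambda^2\sum_vg_1(v,S)$ for every $S$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Each $X(t)$ is a factor of i.i.d. Put $\mu_t=\E{X_o(t)}$ and
$h_t=\sum_{j\in\partial(o)}X_j(t)$. By Lemma~\ref{lem:spectral},
\begin{equation}\label{eq:var}
  \mathbb{E}\Bigl[\Bigl(\sum_{j\sim o}X_j(t)-d\mu_t\Bigr)^2\Bigr]
  \le\lambda^2(1-\mu_t^2).
\end{equation}
In particular $\mathbb{E}|h_t|\le d|\mu_t|+\lambda+1$, where the last term
allows for the vote of $o$ itself.

The weights $c=1$ are balanced, and for them
$L_t=(|\partial(o)|-\mathbb{E}|h_t|)/2$. Since $|h_{t+1}|\ge1$,
Lemma~\ref{lem:energy} shows that for every $T\ge0$,
\begin{equation}\label{eq:early}
  \sum_{t<T}\P{X_o(t+2)\ne X_o(t)}\le L_0-L_T
  \le\frac{d|\mu_T|+\lambda+1}2 .
\end{equation}
If $X(0)$ and $-X(0)$ have the same law, then $\mu_T=0$ for all $T$, and the
second assertion of the theorem follows.

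For the first assertion, let $\tau$ be the least $t$ with
$|\mu_t|\ge3\lambda/d$. If there is no such $t$, then \eqref{eq:early} gives
$\E{F_o}\le2\lambda+1/2$. Otherwise, by \eqref{eq:early} the times
$t<\tau-1$ contribute at most $2\lambda+1/2$ to $\E{F_o}$, and the time
$\tau-1$ contributes at most $1$.

To treat the remaining times, assume without loss of generality that
$\mu_\tau>0$, and put $q_t=\P{X_o(t)=-1}=(1-\mu_t)/2$. The event
$X_o(t+1)=-1$ requires $\sum_{j\sim o}X_j(t)\le0$. If $\mu_t\ge3\lambda/d$,
then \eqref{eq:var} and Chebyshev's inequality give
\[
  q_{t+1}\le\frac{\lambda^2(1-\mu_t^2)}{d^2\mu_t^2}\le\frac49\,q_t .
\]
This implies $\mu_{t+1}\ge\mu_t$, so the inequality holds for all $t\ge\tau$.
Since $q_\tau\le1/2$, the times $t\ge\tau$ contribute at most
\[
  \sum_{t\ge\tau}(q_t+q_{t+2})\le2\cdot\frac12\cdot\frac1{1-4/9}=\frac95 .
\]
The three contributions add up to less than $2\lambda+4$.
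\end{proof}

\end{document}
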